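\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Semi-parametric Bernstein--von Mises Theorem\\ in Nonparametric Hidden Markov Models}
\author{Claude}
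\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a hidden Markov model with finitely many states, in which neither the transition matrix nor the emission densities are known. Under a hierarchical Gaussian process prior on the log densities, one and the same posterior distribution has two properties. It recovers the densities at the minimax rate, adaptively in their smoothness. When this smoothness exceeds half the dimension, it also satisfies a Bernstein--von Mises theorem for the transition matrix and for linear functionals of the densities. The emission densities need only be distinct, not linearly independent. The proof splits the information operator into a multiplication operator and a compact operator. This shows that the least favourable directions for the transition matrix are smooth functions of the emission densities themselves.
\end{abstract}

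\noindent\emph{MSC:} Primary 62G20, 62F15; secondary 62M05.\\
\emph{Keywords:} hidden Markov model, information operator, adaptation, uncertainty quantification.

\section{Introduction}

Let $(X_t)_{t\in\mathbb Z}$ be a stationary Markov chain on $\{1,\dots,K\}$, with a known number of states $K\ge2$ and \emph{transition matrix} $Q$. For \emph{emission densities} $f=(f_1,\dots,f_K)$ on $\Y=[0,1]^d$, consider the hidden Markov model (HMM)
\begin{equation}\label{eq:model}
Y_t\mid (X_s)_{s\in\mathbb Z}\ \sim\ f_{X_t},\qquad\text{independently over }t.
\end{equation}
The data are $Y^n=(Y_1,\dots,Y_n)$, and the states are not observed. We put a prior on $(Q,f)$ and study the posterior when the data follow a fixed pair $(Q_0,f_0)$. The question is whether a single posterior can estimate $f$ at the optimal rate and also give valid and efficient uncertainty quantification for $Q$. The second property is expressed by a Bernstein--von Mises (BvM) theorem.

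For parametric emission densities the likelihood theory is classical \cite{BRR}. Bayesian procedures with nonparametric emissions were introduced in \cite{YPRH}. The model is identifiable if $Q$ is invertible and the densities are linearly independent \cite{AMR,GCR}, and by \cite{AHL} it suffices that they are distinct. Under linear independence, adaptive estimators were constructed in \cite{DGL,Leh}. Posterior contraction rates were studied in \cite{Ver}.

The closest earlier work is by Moss and Rousseau \cite{MR}, which builds on results for mixtures in \cite{GRV}. For linearly independent densities they prove a BvM theorem for $Q$ under a histogram prior whose number of bins grows sufficiently slowly. That prior is too coarse to estimate $f$ well. They therefore combine its marginal posterior for $Q$ with a conditional posterior for $f$ under a second prior. The resulting ``cut posterior'' performs well for both parameters, but is not obtained from a single prior by Bayes's rule. To our knowledge it has remained open whether an ordinary posterior with the optimal rate for $f$ can satisfy the BvM theorem for $Q$. The obstacle is the no-bias condition of the general theory \cite{Cas,CR}. It requires the prior to be insensitive to shifts in the least favourable direction, and in an HMM this direction has no closed form. For adaptive priors the condition can fail even in density estimation \cite{RR,CR}.

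Magra, van der Meulen and van der Vaart \cite{MMV} met the same obstacle for the diffusivity in a heat equation with unknown absorption. They composed the information operator with an elliptic operator and wrote the result as a multiplication operator plus a compact one. The Fredholm alternative then placed the least favourable direction in the reproducing kernel Hilbert space (RKHS) of the prior. We carry this idea over to \eqref{eq:model}. Fredholm arguments have a long history in semi-parametric theory \cite[Section 25.12]{vdV}, and an information operator for another dependent model is studied in \cite{DR}.

Our main result is Theorem~\ref{thm:main}, made concrete in Corollary~\ref{cor:main}. For an explicit prior that does not use the smoothness $\beta$ of $f_0$, the posterior contracts at the minimax rate $n^{-\beta/(2\beta+d)}$, without a logarithmic factor. If $\beta>d/2$, it satisfies the BvM theorem in total variation, jointly for $Q$ and for smooth linear functionals of $f$. Distinct emission densities suffice, and this condition is necessary. The prior on $Q$ may have any continuous positive density. In return we assume a compact sample space, positive densities and some smoothness. The results of \cite{MR} allow unbounded sample spaces and, for $Q$, need no smoothness.

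The proof has three parts. The first is the Information Theorem (Theorem~\ref{thm:info}). The compact part of the information operator turns out to depend on $y$ only through $\log f_0(y)$, and it does so smoothly. Hence the least favourable directions for $Q$ have the form $\Gamma\circ\log f_0$ with $\Gamma$ smooth. A Sobolev ball that approximates $\log f_0$ therefore approximates these directions too, after enlargement by a constant factor. This is why the prior may be adaptive. The second part is posterior contraction (Proposition~\ref{prop:contract}), which rests on a stability estimate (Lemma~\ref{lem:stab}). The third is an integration by parts under the posterior, in the manner of Stein's method \cite{NP}. That method was brought to semi-parametric BvM theorems by Rosa \cite{Rosa}.

Section~\ref{sec:model} describes the model and the prior, and Section~\ref{sec:main} states the results. They are proved in Sections~\ref{sec:pfbvm}--\ref{sec:pfinfo}. Section~\ref{sec:aux} contains the auxiliary estimates, which use none of the other results.

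\subsection{Notation}

We write $a\lesssim b$ if $a\le Cb$. Constants $c,C$ may change between occurrences. They may depend on the true parameter, the prior and the functionals of interest, but not on $n$. Integrals over $\Y$ are with respect to Lebesgue measure. The H\"older and Sobolev spaces on $\Y$ are $C^\beta$ and $H^s$, and we use the same symbols for $\RR^K$-valued functions. For two vectors of densities, $h(f,f')^2=\sum_k\int(\sqrt{f_k}-\sqrt{f'_k})^2$. We often use that, for bounded $u$,
\begin{equation}\label{eq:hell}
\int u^2f_k\le 2\int u^2f'_k+2\|u\|_\infty^2\,h(f,f')^2 .
\end{equation}

\section{A Statistical Inverse Problem: The Hidden Markov Model}\label{sec:model}

\subsection{Observational Model}

We parametrise $Q=Q_\theta$ by the vector $\theta\in\RR^p$, $p=K(K-1)$, of its off-diagonal entries. Let $\Theta$ be the open set on which all entries of $Q_\theta$ are positive, and let $\pi_\theta$ be the stationary law. For $\eta=(\theta,f)$ the density of $Y^n$ is
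\[
p^n_\eta(y_1,\dots,y_n)=\pi_\theta\,\diag f(y_1)\,Q_\theta\diag f(y_2)\cdots Q_\theta\diag f(y_n)\,\mathbf 1 ,
\]
and $\ell_n(\eta)=\log p^n_\eta(Y^n)$. We write $\EE_\eta$ for expectation under $\eta$, and use the index $0$ for the true value $\eta_0=(\theta_0,f_0)$. The following is assumed throughout.

\medskip\noindent\textbf{Assumption.} \emph{The matrix $Q_0$ is invertible and has positive entries. The densities $f_{0,1},\dots,f_{0,K}$ are continuous, positive and pairwise distinct.}\medskip

We set $w_0=\log f_0$ and $\dist(\eta,\eta')=|\theta-\theta'|+h(f,f')$. A permutation $\sigma$ of the states turns $\eta$ into a parameter $\eta^\sigma$ with the same likelihood.

\subsection{Identifiability}

Fix a partition of $\Y$ into finitely many cells $a$ of positive measure, such that the vectors $(\int_af_{0,k})_a$, $k=1,\dots,K$, are distinct. Recording only the cell of each $Y_t$ gives an HMM with a finite alphabet. Its parameter is $\vartheta(\eta)=(\theta,(\int_af_k)_{k,a})$. We let $\vartheta$ range over the compact polytope of all such parameters, including those with zero entries. For an integer $r$, let $P_{\vartheta,\nu}$ be the law of $2r+2$ consecutive cells when the first hidden state has law $\nu$.

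\begin{lemma}[Stability Estimate]\label{lem:stab}
There exist $r\ge1$ and $c>0$ with the following properties.
\begin{itemize}
\item[(i)] There are functions $\phi_1,\dots,\phi_K$ of the cells of $Y_1,\dots,Y_r$ with $\EE_0[\phi_j\mid X_0=k]=1_{\{j=k\}}$.
\item[(ii)] The map $(\vartheta,\nu)\mapsto P_{\vartheta,\nu}$ has an injective derivative at $(\vartheta_0,\pi_0)$.
\item[(iii)] For all $\vartheta$ and $\nu$, we have $|P_{\vartheta,\nu}-P_{\vartheta_0,\pi_0}|\ge c\min_\sigma|\vartheta^\sigma-\vartheta_0|$.
\end{itemize}
\end{lemma}

This is a quantitative version of the identifiability theorem of \cite{AHL}. Because $\nu$ is arbitrary in (iii), we shall not need to keep the prior on $Q$ away from slowly mixing chains.

\begin{remark}
Distinctness cannot be dropped. If $f_{0,1}=f_{0,2}$, then $R_t=I+te_1(e_2-e_1)^\top$ fixes $\mathbf 1$ and commutes with $\diag f_0(y)$. For small $t$, the matrices $R_tQ_0R_t^{-1}$ thus form a non-constant curve of transition matrices with the same likelihood.
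\end{remark}

\subsection{Link Function and Prior}

Fix $s>d/2$ and put $\alpha=s-d/2$. Let $W_1,\dots,W_K$ be independent Mat\'ern processes on $\Y$, that is, centred stationary Gaussian processes with spectral density $(1+|\lambda|^2)^{-s}$. The prior $\Pi=\Pi_n$ is given by
\begin{equation}\label{eq:prior}
\theta\sim\varpi,\qquad w_k=\tau W_k,\qquad f_k=\frac{e^{w_k}}{\int e^{w_k}} .
\end{equation}
Here $\varpi$ is a continuous positive density on $\Theta$, for instance that of independent Dirichlet rows. The scale $\tau>0$ has a hyperprior that may depend on $n$, and $\theta$, $\tau$ and $W$ are independent.

We use the following facts from \cite{vdVvZ11} and \cite[Chapter 11]{GvdV}. The RKHS of $W_k$ is $H^s$, which we equip with the RKHS norm. Its unit ball $\mathbb H_1$ can be covered by $\exp(C\delta^{-d/s})$ uniform balls of radius $\delta\le1$. With $\mathbb B_1$ the uniform unit ball and $\Phi$ the standard normal distribution function,
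\begin{align}
\PP(\|W_k-v\|_\infty\le\delta)&\ge\exp\bigl(-\tfrac12\|v\|_{H^s}^2-C(1+\delta^{-d/\alpha})\bigr),\qquad v\in H^s,\label{eq:smallball}\\
\PP(W_k\in x\mathbb H_1+\delta\mathbb B_1)&\ge\Phi\bigl(\Phi^{-1}(\PP(\|W_k\|_\infty\le\delta))+x\bigr),\qquad x\ge0.\label{eq:borell}
\end{align}

As the labels are not identifiable, we report each posterior draw as the $\eta^\sigma$ that is closest to $\eta_0$, breaking ties in a fixed order. The law of this relabelled draw is denoted by $\bar\Pi(\cdot\mid Y^n)$.

\section{Semi-parametric BvM for the Transition Matrix}\label{sec:main}

\subsection{Local Asymptotic Normality and Efficient Information}

For $\gamma=(b,g)$ with $b\in\RR^p$ and $g:\Y\to\RR^K$ bounded, consider the path
\[
t\mapsto\eta_{t\gamma}=\Bigl(\theta+tb,\ \bigl(f_ke^{tg_k}/\textstyle\int f_ke^{tg_k}\bigr)_k\Bigr)
\]
through $\eta$. In terms of \eqref{eq:prior} this is the shift $(\theta+tb,w+tg)$. We write $\partial_\gamma$ for the derivative at $t=0$ and $\dot\ell^\eta_n[\gamma]=\partial_\gamma\ell_n(\eta)$ for the score. The tangent space at $\eta_0$ is the Hilbert space
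\[
\T=\Bigl\{(b,g)\in\RR^p\times\prod_kL^2(f_{0,k}):\ \int g_kf_{0,k}=0\text{ for all }k\Bigr\},
\]
to which $\gamma\mapsto\dot\ell_n^0[\gamma]$ extends by continuity.

\begin{lemma}[LAN expansion]\label{lem:lan}
The limit $\II(\gamma,\gamma')=\lim_n n^{-1}\EE_0\,\dot\ell^0_n[\gamma]\dot\ell^0_n[\gamma']$ exists and is a bounded bilinear form on $\T$. For bounded $\gamma\in\T$, under $\eta_0$,
\[
\ell_n(\eta_{0,\gamma/\sqrt n})-\ell_n(\eta_0)=\frac{\dot\ell^0_n[\gamma]}{\sqrt n}-\frac12\II(\gamma,\gamma)+o_P(1),\qquad
\frac{\dot\ell^0_n[\gamma]}{\sqrt n}\rightsquigarrow \mathrm N\bigl(0,\II(\gamma,\gamma)\bigr).
\]
\end{lemma}

The operator on $\T$ that represents $\II$ is the \emph{information operator}. To describe it, let $\omega_k=\PP_0(X_0=k\mid Y_t,\,t\ne0)$ and define, for $z\in\RR^K$,
\[
\MM(z)=\EE_0\Bigl[\frac{\omega\omega^\top}{\sum_k\omega_ke^{z_k}}\Bigr]\diag(e^{z_1},\dots,e^{z_K}).
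\]

\begin{thm}[Information Theorem]\label{thm:info}
The matrix $\MM(z)$ is invertible for every $z$ and depends smoothly on $z$. Moreover:
\begin{itemize}
\item[(i)] There are linear maps $\KK_0:\T\to\RR^p$ and $\KK:\T\to C^\infty(\RR^K;\RR^K)$, bounded into $\RR^p$ and into $C_b^l$ for every $l$, such that for $\gamma=(b,g)$ and $\gamma'=(b',g')$ in $\T$,
\[
\II(\gamma,\gamma')=\KK_0\gamma\cdot b'+\sum_k\int\Bigl[\MM(w_0(y))\,g(y)+(\KK\gamma)(w_0(y))\Bigr]_k\,g'_k(y)f_{0,k}(y)\,dy .
\]
\item[(ii)] The information operator is an isomorphism of $\T$.
\item[(iii)] Let $c\in\RR^p$ and let $\psi:\Y\to\RR^K$ be bounded. The unique $\gamma=(b,g)\in\T$ with $\II(\gamma,\gamma')=c\cdot b'+\sum_k\int\psi_kg'_kf_{0,k}$ for all $\gamma'\in\T$ satisfies
\begin{equation}\label{eq:lfd}
g(y)=\MM(w_0(y))^{-1}\psi(y)+\Gamma(w_0(y))
\end{equation}
for some $\Gamma\in C^\infty(\RR^K;\RR^K)$.
\end{itemize}
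\end{thm}

Our parameter of interest is a vector $\Psi=(\Psi_1,\dots,\Psi_D)$ of functionals
\[
\Psi_j(\eta)=c_j\cdot\theta+\sum_k\int\psi_{j,k}f_k,\qquad c_j\in\RR^p,\quad\psi_j\in H^s .
\]
We assume that their derivatives $\dot\Psi_j$ at $\eta_0$ are linearly independent on $\T$. The main example is $\Psi(\eta)=\theta$. Let $\gamma_j=(b_j,g_j)$ be the solution in (iii) for $(c_j,\psi_j)$, so that $\II(\gamma_j,\cdot)=\dot\Psi_j$. These are the \emph{least favourable directions}, and they are bounded by \eqref{eq:lfd}. Define
\[
V=\bigl(\II(\gamma_j,\gamma_l)\bigr)_{j,l},\qquad \Delta_n=n^{-1/2}\bigl(\dot\ell^0_n[\gamma_j]\bigr)_j .
\]
Then $V$ is nonsingular and $\Delta_n\rightsquigarrow\mathrm N(0,V)$. By Lemma~\ref{lem:lan} and the convolution theorem \cite[Theorem 3.11.2]{vdVW}, $V$ is the efficiency bound for regular estimators of $\Psi$. For $\Psi=\theta$, its inverse is the efficient Fisher information.

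\subsection{Bernstein--von Mises Theorem}

We say that the BvM theorem holds for $\Psi$ if, in $\PP_0$-probability,
\begin{equation}\label{eq:bvm}
\Bigl\|\bar\Pi\bigl(\Psi(\eta)\in\cdot\mid Y^n\bigr)-\mathrm N\Bigl(\Psi(\eta_0)+\frac{\Delta_n}{\sqrt n},\frac Vn\Bigr)\Bigr\|_{\mathrm{TV}}\to0 .
\end{equation}
In that case the marginal posterior medians are efficient, and the equal-tailed credible intervals have asymptotically exact coverage.

Let $\eps_n\to0$ be such that $N_n=n\eps_n^2$ satisfies $N_n/\log n\to\infty$. We impose two conditions on the prior, for all large $n$.
\begin{itemize}
\item[(P1)] For some $C_0$, we have $\Pi(\|w-w_0\|_\infty\le C_0\eps_n)\ge e^{-C_0N_n}$.
\item[(P2)] For every $A$ there is a $B$ such that $\Pi(\tau>BN_n^{s/d}/\sqrt n)\le e^{-AN_n}$.
\end{itemize}
These are ordinary conditions for contraction at the rate $\eps_n$. Neither refers to the least favourable directions.

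\begin{thm}[Semi-parametric BvM]\label{thm:main}
If (P1) and (P2) hold with $\sqrt n\,\eps_n^2\to0$, then the BvM theorem \eqref{eq:bvm} holds.
\end{thm}

\begin{cor}\label{cor:main}
Suppose that $w_0\in C^\beta$ for some $\beta>0$.
\begin{itemize}
\item[(a)] Let $\tau=n^{-1/2}E^{s/d}$, with $E$ standard exponential. If $\beta<s$, then $\bar\Pi(\cdot\mid Y^n)$ contracts to $\eta_0$ in $\dist$ at the rate $n^{-\beta/(2\beta+d)}$. If $\beta>d/2$, then \eqref{eq:bvm} holds.
\item[(b)] Let $\tau=1$. Then the posterior contracts at the rate $n^{-(\alpha\wedge\beta)/(2\alpha+d)}$. If $\alpha\wedge\beta>\alpha/2+d/4$, then \eqref{eq:bvm} holds.
\end{itemize}
\end{cor}

The rate in (a) cannot be improved even if the states are observed, and $s$ may be chosen arbitrarily large. In (b), the choice $\alpha=\beta>d/2$ gives both conclusions with a prior that does not depend on $n$. We do not claim that the threshold $d/2$ is necessary.

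\begin{proof}
We verify (P1) and (P2), and apply Theorem~\ref{thm:main} and Proposition~\ref{prop:contract} below. Let $w_0\in C^{\beta'}$ with $\beta'<s$, and let $\delta\le1$. Smoothly truncating the frequencies of a compactly supported extension of $w_0$ at $1/\delta$ gives a $v$ with $\|v-w_0\|_\infty\lesssim\delta^{\beta'}$ and $\|v\|_{H^s}\lesssim\delta^{\beta'-s}$. By \eqref{eq:smallball},
\begin{equation}\label{eq:pm}
-\log\Pi\bigl(\|w-w_0\|_\infty\le C\delta^{\beta'}\mid\tau\bigr)\lesssim1+\tau^{-2}\delta^{2\beta'-2s}+(\tau\delta^{-\beta'})^{d/\alpha}.
\end{equation}

In (a) we may assume $\beta<s$, after lowering $\beta$ if necessary. Take $\beta'=\beta$, $\delta=n^{-1/(2\beta+d)}$ and $\eps_n=\delta^\beta$, so that $N_n=\delta^{-d}$. The event $N_n\le E\le2N_n$ has probability at least $e^{-N_n}/2$, and on it the right side of \eqref{eq:pm} is $O(N_n)$. This gives (P1). Condition (P2) holds with $B=A^{s/d}$. Finally, $\sqrt n\eps_n^2\to0$ exactly when $\beta>d/2$.

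In (b) take $\beta'=\alpha\wedge\beta$, $\delta=n^{-1/(2s)}$ and $\eps_n=\delta^{\beta'}$. Then $N_n=\delta^{2\beta'-2s}\ge\delta^{-d}$, so \eqref{eq:pm} gives (P1). Also $N_n^{s/d}\ge\sqrt n$, which gives (P2). Here $\sqrt n\eps_n^2\to0$ exactly when $\beta'>s/2$.
\end{proof}

\subsection{Contraction Results}

For $M>0$, let $G_n$ be the set of all $(\theta,\tau,w)$ such that
\[
\dist(\eta,\eta_0)\le M\eps_n,\qquad\tau\le MN_n^{s/d}/\sqrt n,
\]
and such that $w=w'+w''$ with $\|w'\|_\infty\le\eps_n$ and $\|w''\|_{H^s}\le M\tau\sqrt{N_n}$. Its relabelled copies $G_n^\sigma$ are disjoint for large $n$.

\begin{prop}[Contraction]\label{prop:contract}
Under (P1) and (P2) there are constants $M$ and $C_1$ such that, with $\PP_0$-probability tending to one,
\begin{equation}\label{eq:contract}
\int\frac{p^n_\eta}{p^n_0}(Y^n)\,d\Pi\ge e^{-C_1N_n}\qquad\text{and}\qquad\Pi\Bigl(\bigcup_\sigma G_n^\sigma\Bigm|Y^n\Bigr)\ge1-e^{-N_n}.
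\end{equation}
\end{prop}

\section{Proof of the Semi-parametric BvM (Theorem \ref{thm:main})}\label{sec:pfbvm}

From now on we write $\eps=\eps_n$ and $N=N_n$, and we fix $M$ as in Proposition~\ref{prop:contract}. The proof uses two lemmas, which are proved at the end of this section. The first moves the least favourable directions into the RKHS.

\begin{lemma}[Prior shift]\label{lem:shift}
For large $n$ there are $\underline\tau_n>0$ and $g_{n,j}\in H^s$ such that $\tau\ge\underline\tau_n$ on $G_n$ and
\[
\|g_{n,j}\|_\infty\lesssim1,\qquad\|g_{n,j}-g_j\|_2\lesssim\eps,\qquad\|g_{n,j}\|_{H^s}\lesssim\underline\tau_n\sqrt N .
\]
\end{lemma}

Put $\gamma_{n,j}=(b_j,g_{n,j})$ and $\partial_j=\partial_{\gamma_{n,j}}$. Define the vectors
\[
Z=\sqrt n\bigl(\Psi(\eta)-\Psi(\eta_0)\bigr)-\Delta_n,\qquad R=\bigl(\dot\ell_n^\eta[\gamma_{n,j}]\bigr)_j+\sqrt n\,Z .
\]
The second lemma bounds $R$ under $\eta$ rather than under $\eta_0$. This removes the need for uniform bounds on an empirical process.

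\begin{lemma}[Remainder]\label{lem:rem}
There is a $\lambda>0$ such that $\EE_\eta e^{\lambda|R_j|}\le e^{CN}$ on $G_n$, for every $j$.
\end{lemma}

\emph{Step 1: localisation.} The likelihood and the prior on $w$ are invariant under relabelling. Averaging $\varpi$ over all relabellings therefore does not change $\bar\Pi(\cdot\mid Y^n)$ on $G_n$, and we may assume that $\varpi$ is invariant. All sets $G_n^\sigma$ then have the same posterior mass. We work on the event \eqref{eq:contract}.

Consider the $D\times D$ matrix $\mathsf A(\eta)$ with entries
\[
\mathsf A_{jl}(\eta)=\partial_j\Psi_l(\eta)=c_l\cdot b_j+\sum_k\operatorname{Cov}_{f_k}(g_{n,j,k},\psi_{l,k}).
\]
On $G_n$, replacing $f$ by $f_0$ and $g_{n,j}$ by $g_j$ changes this by $O(\eps)$. It then becomes $\dot\Psi_l[\gamma_j]=V_{jl}$. Thus $\mathsf A=V+O(\eps)$ on $G_n$.

Let $\chi(\eta)=\chi_0(\vartheta(\eta),\mathsf A(\eta))$, where $\chi_0$ is smooth, takes values in $[0,1]$ and equals one near $(\vartheta_0,V)$. We take its support so small that the following hold on it: $\mathsf A$ is invertible, $\theta$ lies in the ball of Lemma~\ref{lem:local}, and $\vartheta$ stays away from $\vartheta_0^\sigma$ for every $\sigma\ne\mathrm{id}$. Set $\mathsf H=V\mathsf A^{-1}$. Since $g_{n,j}$ and $\psi_l$ are bounded, so are $\mathsf H$, $\partial_j\mathsf H$ and $\partial_j\chi$ on the support of $\chi$. Define a probability measure by
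\[
d\tilde\Pi=a_n\,\frac{\chi(\eta)\,1_{\{\tau\ge\underline\tau_n\}}}{\varpi(\theta)}\,d\Pi(\cdot\mid Y^n).
\]
For large $n$, the function $\chi$ equals one on $G_n$ and vanishes on its other copies. By \eqref{eq:contract}, the normalising constant $a_n$ is bounded, and
\begin{equation}\label{eq:tilde}
\tilde\Pi\le C\,\Pi(\cdot\mid Y^n),\qquad\tilde\Pi(G_n^c)\le Ce^{-N}.
\end{equation}
Since $\varpi$ is continuous at $\theta_0$, both $\tilde\Pi$ and $\bar\Pi(\cdot\mid Y^n)$ are within $o(1)$ in total variation of the posterior conditioned on $G_n$. It suffices to show that the law of $Z$ under $\tilde\Pi$ tends to $\mathrm N(0,V)$ in total variation.

\emph{Step 2: integration by parts.} Let $\xi_j$ be $\tau^{-1}$ times the Paley--Wiener integral of $g_{n,j}$ with respect to $W$. Given $\tau$, it is centred normal under the prior, with variance $\|g_{n,j}\|^2_{H^s}/\tau^2$. Differentiating the Cameron--Martin formula gives
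\[
\iint\partial_jF\,d\theta\,d\Pi(w\mid\tau)=\iint F\,\xi_j\,d\theta\,d\Pi(w\mid\tau).
\]
This is valid if $F$ has compact support in $\theta$ and $|F|+|\partial_jF|\le C_ne^{2n\|w\|_\infty}$, because that bound has finite moments by Fernique's theorem.

Take $F=\varphi(Z)\,\mathsf H_{ij}\,\chi\,e^{\ell_n}$, where $\varphi:\RR^D\to\RR$ is $C^1$ and bounded with bounded gradient. We have
\[
\sum_j\mathsf H_{ij}\,\partial_j\bigl(\varphi(Z)\bigr)=\sqrt n\,\bigl(V\nabla\varphi(Z)\bigr)_i,\qquad\partial_j\ell_n=R_j-\sqrt nZ_j .
\]
Sum over $j$, integrate over $\tau\ge\underline\tau_n$ and normalise. The terms containing $\partial_j(\mathsf H_{ij}\chi)$ are bounded, and we obtain
\begin{equation}\label{eq:stein}
\Bigl|\int\bigl(V\nabla\varphi(Z)-Z\varphi(Z)\bigr)d\tilde\Pi\Bigr|\lesssim\|\varphi\|_\infty\Bigl(\int|(\mathsf H-I)Z|\,d\tilde\Pi+\frac1{\sqrt n}\int\bigl(1+|\xi|+|R|\bigr)d\tilde\Pi\Bigr).
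\end{equation}

\emph{Step 3: bounding the right side.} Let $S\ge0$ be a function of the parameter and the data with $\int\EE_\eta e^{\lambda S}d\Pi\le e^{CN}$. By Jensen's inequality and \eqref{eq:contract},
\[
\exp\Bigl(\lambda\int S\,d\Pi(\cdot\mid Y^n)\Bigr)\le e^{C_1N}\int e^{\lambda S}\,\frac{p^n_\eta}{p^n_0}(Y^n)\,d\Pi .
\]
The last integral has $\PP_0$-expectation at most $e^{CN}$. Hence $\int S\,d\Pi(\cdot\mid Y^n)=O_P(N)$.

This applies to $S=|R_j|1_{G_n}$ by Lemma~\ref{lem:rem}. It also applies to $S=|\xi_j|1_{\{\tau\ge\underline\tau_n\}}$, since by Lemma~\ref{lem:shift} the variance of $\xi_j$ is $O(N)$ for such $\tau$. On the support of $\chi$ we have $|R|\lesssim n$ and $|Z|\lesssim\sqrt n$, by \eqref{eq:score} and \eqref{eq:Ubound}. So by \eqref{eq:tilde} the set $G_n^c$ contributes at most $C\sqrt ne^{-N}\to0$ through the terms in $R$ and $Z$. On $G_n$,
\[
|(\mathsf H-I)Z|\lesssim\eps\bigl(\sqrt n\eps+|\Delta_n|\bigr).
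\]
The right side of \eqref{eq:stein} is therefore $\|\varphi\|_\infty$ times a term $O_P(\sqrt n\eps^2)+o_P(1)$ that does not depend on $\varphi$. Lemma~\ref{lem:stein} completes the proof. \qed

\subsection{Proof of the Prior Shift Condition (Lemma \ref{lem:shift})}

We use three standard facts from analysis.
\begin{itemize}
\item[(S1)] Since $s>d/2$, the space $H^s$ is an algebra. If $\Gamma$ is smooth and $\|v\|_\infty\le L$, then $\|\Gamma(v)\|_{H^s}\le C_{\Gamma,L}(1+\|v\|_{H^s})$. This is Moser's estimate \cite[Chapter 13]{Tay}, applied after extension to $\RR^d$.
\item[(S2)] On a cube of side $\delta$, every $v\in H^s$ is within $C\delta^{s-d/2}\|v\|_{H^s}$ of a polynomial of degree at most $s$, in the uniform norm. This follows from the embedding of $H^s$ in the H\"older--Zygmund space of order $s-d/2$.
\item[(S3)] The supremum of such a polynomial over a cube is at most $C$ times its supremum over any measurable subset of at least half the volume \cite{BG}.
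\end{itemize}

The set $G_n$ is not empty, by Proposition~\ref{prop:contract}. Take any of its points, with decomposition $w=w'+w''$, and put $v_k=w''_k-\log\int e^{w''_k}$. Then
\[
\|v-\log f\|_\infty\lesssim\eps,\qquad\|v\|_{H^s}\lesssim\tau\sqrt N\lesssim N^{s/d+1/2}/\sqrt n .
\]
We have $1\wedge|\log t|\lesssim|\sqrt t-1|$ for $t>0$, and $f_0$ is bounded below. Therefore
\begin{equation}\label{eq:trunc}
\int\bigl(1\wedge|\log f-w_0|\bigr)^2\lesssim h(f,f_0)^2\lesssim\eps^2,
\end{equation}
and the same bound holds with $v$ in place of $\log f$.

We claim that $\|v\|_\infty\lesssim1$. Consider a cube in $\Y$ of side $\delta=N^{-1/d}$. The set where $|v-w_0|>1$ has measure $O(N/n)$. This is less than $\delta^d/2=1/(2N)$ for large $n$, because $N^2/n\to0$. So $|v|\le\|w_0\|_\infty+1$ on at least half of the cube. By (S2), $v$ differs from a polynomial on the cube by at most $C\delta^{s-d/2}\|v\|_{H^s}\lesssim N/\sqrt n\to0$. Now (S3) proves the claim.

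It follows that $\|v-w_0\|_2\lesssim\eps$. Distinct densities cannot all be uniform, so $w_0\ne0$ and $\|v\|_{H^s}\gtrsim\|v\|_2\gtrsim1$. Thus $\tau\sqrt N\gtrsim1$ on $G_n$, and the infimum $\underline\tau_n$ of $\tau$ over $G_n$ is positive. Let $v_n$ be the function obtained from a point with $\tau\le2\underline\tau_n$. Then $1+\|v_n\|_{H^s}\lesssim\underline\tau_n\sqrt N$. With $\Gamma_j$ as in \eqref{eq:lfd}, set
\[
g_{n,j}=\MM(v_n)^{-1}\psi_j+\Gamma_j(v_n).
\]
The first two bounds of the lemma hold because $\MM^{-1}$ and $\Gamma_j$ are locally Lipschitz. The third follows from (S1). \qed

\subsection{Proof of the Remainder Bound (Lemma \ref{lem:rem})}

We drop the index $j$, fix a point of $G_n$, and use the expansion \eqref{eq:score}. By definition,
\[
R=\dot\ell^\eta_n[\gamma_n]-\dot\ell^0_n[\gamma]+n\bigl(\Psi(\eta)-\Psi(\eta_0)\bigr).
\]

\emph{The mean.} We have $\EE_\eta\dot\ell_n^\eta[\gamma_n]=0$. To treat the second term, join $\eta_0$ to $\eta$ by the segment that is linear in $(\theta,f)$. Its tangent at $\eta_0$ is $\gamma'=(\theta-\theta_0,f/f_0-1)\in\T$. The joint density of $m$ states and observations is a product of $2m$ probability kernels. Along the segment, the first derivative of each kernel is $O(\eps)$ in total variation, and the second is $O(\eps^2)$. So the second derivative of $p^m$ has $L^1$-norm $O(m^2\eps^2)$. By \eqref{eq:Ubound} and $\EE_0\dot U^0_m[\gamma]=0$,
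\[
\EE_\eta\dot U^0_m[\gamma]=\EE_0\,\dot U^0_m[\gamma]\,\dot\ell^0_m[\gamma']+O(m^2\rho^m\eps^2).
\]
Summing over $m$ and using \eqref{eq:Isum}, we find
\[
\EE_\eta\dot\ell^0_n[\gamma]=\sum_{m\le n}(n-m+1)\,\EE_\eta\dot U^0_m[\gamma]=n\,\II(\gamma,\gamma')+O(1+N).
\]
Since $\Psi$ is affine in $(\theta,f)$, we have $\II(\gamma,\gamma')=\dot\Psi[\gamma']=\Psi(\eta)-\Psi(\eta_0)$. Hence $\EE_\eta R=O(N)$.

\emph{The fluctuations.} Let $J_m=\dot U^\eta_m[\gamma_n]-\dot U^0_m[\gamma]$, a function of $m$ consecutive observations. The bounds on the first two derivatives in Lemma~\ref{lem:local} give $|J_m|\lesssim\rho^m$ and
\[
|J_m(y_1,\dots,y_m)|\lesssim\rho^m\Bigl(\eps+\max_{i\le m}\bigl(1\wedge|\log f-w_0|(y_i)\bigr)+\max_{i\le m}|g_n-g|(y_i)\Bigr).
\]
Here we used that $|\theta-\theta_0|\lesssim\eps$ and $|\int g_{n,k}f_k|\lesssim\eps$. By \eqref{eq:trunc}, Lemma~\ref{lem:shift} and \eqref{eq:hell}, it follows that $\EE_\eta J_m^2\lesssim m\rho^{2m}\eps^2$.

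Write $R-\EE_\eta R=\sum_{m\le n}S_m$, where $S_m$ is the centred sum of the translates of $J_m$. Choose weights $a_m\asymp\rho^{m/2}$ with $\sum_{m\le n}a_m=1$. For a sufficiently small fixed $\lambda$, convexity and Lemma~\ref{lem:conc} give
\[
\EE_\eta e^{\pm\lambda(R-\EE_\eta R)}\le\sum_ma_m\,\EE_\eta e^{\pm\lambda S_m/a_m}\le\sum_ma_m\,C\exp\bigl(C\lambda^2m^2\rho^mN\bigr)\le e^{CN}.
\]
Together with the bound on the mean, this proves the lemma. \qed

\section{Proofs of Posterior Contraction and Stability Estimate}\label{sec:pfcontract}

\subsection{Proof of Proposition \ref{prop:contract}}

We follow the testing approach of \cite[Chapter 8]{GvdV}.

\emph{The evidence.} Let $B_n$ be the set where $|\theta-\theta_0|\le\eps$ and $\|w-w_0\|_\infty\le C_0\eps$. Its prior mass is at least $e^{-(C_0+1)N}$ for large $n$. The $\chi^2$-divergence can only increase if the states are added to the data. So on $B_n$ we have
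\[
\EE_0(p_0^n/p^n_\eta)\le(1+C\eps^2)^{2n}\le e^{CN}.
\]
By Jensen's inequality, the reciprocal of $\int p^n_\eta/p^n_0\,d\Pi(\eta\mid B_n)$ also has expectation at most $e^{CN}$. Markov's inequality gives the first assertion in \eqref{eq:contract}.

\emph{The sieve.} By (P2), choose $B$ such that $\bar\tau=BN^{s/d}/\sqrt n$ satisfies $\Pi(\tau>\bar\tau)\le e^{-(C_1+3)N}$. For $\tau\le\bar\tau$ we have $(\tau/\eps)^{d/\alpha}\lesssim N$. By \eqref{eq:smallball} and \eqref{eq:borell}, there is then a $B'$ such that the set
\[
\mathcal S_n=\bigl\{\tau\le\bar\tau,\ \ w=w'+w''\text{ with }\|w'\|_\infty\le\eps,\ \|w''\|_{H^s}\le B'\tau\sqrt N\bigr\}
\]
satisfies $\Pi(\mathcal S_n^c)\le2e^{-(C_1+3)N}$. Since $(\bar\tau\sqrt N/\eps)^{d/s}\lesssim N$, the functions $w$ in $\mathcal S_n$ are covered by $e^{CN}$ uniform balls of radius $2\eps$.

\emph{A test for $\vartheta$.} Let $\hat P$ be the empirical law of the overlapping blocks of $2r+2$ cells. Reject if $|\hat P-P_{\vartheta_0,\pi_0}|>M_0\eps$. By \eqref{eq:bern}, the type I error is at most $Ce^{-cM_0^2N}$.

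Under any $\eta$, the block that starts at time $t$ has conditional law $P_{\vartheta,\nu_t}$ given all earlier states and observations, where $\nu_t=Q(X_{t-1},\cdot)$. Let $\bar\nu$ be the average of the $\nu_t$. Since $P_{\vartheta,\nu}$ is linear in $\nu$, the difference $\hat P-P_{\vartheta,\bar\nu}$ is a normalised sum of $2r+2$ martingales with bounded increments, one for each residue class of $t$. By Azuma's inequality, its norm exceeds $M_0\eps$ with probability at most $Ce^{-cM_0^2N}$. By Lemma~\ref{lem:stab}(iii), this bounds the type II error whenever $\min_\sigma|\vartheta^\sigma-\vartheta_0|>M_1\eps$, where $M_1$ is a fixed multiple of $M_0$.

\emph{Tests for $f$.} After relabelling, it remains to treat the alternatives in $\mathcal S_n$ with $|\vartheta-\vartheta_0|\le M_1\eps$ and $h(f,f_0)>M_2\eps$. In each covering ball that contains such an alternative, choose one and call its densities $f'$. Then $h(f,f')\lesssim\eps$ throughout the ball. Put $H=h(f',f_0)$ and
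\[
\kappa_j=\frac{f'_j-f_{0,j}}{f'_j+f_{0,j}},\qquad J=\sum_j\frac{\kappa_j(Y_0)\,\phi_j}{\pi_{0,j}} .
\]
We have $|\kappa_j|\le1$, $\sum_j\int\kappa_j(f'_j-f_{0,j})\ge H^2$ and $\int\kappa_j^2f_{0,j}\le2H^2$. The densities $f_{0,k}$ are comparable to each other, so \eqref{eq:hell} gives $\int\kappa_j^2f_k\lesssim H^2$ for all $j,k$. This holds both for the alternatives in the ball and for $f=f_0$. Thus $\EE J^2\lesssim H^2$ in either case.

By Lemma~\ref{lem:stab}(i), and because $\EE_\eta[\phi_j\mid X_0=k]$ is a polynomial in $\vartheta$,
\begin{equation}\label{eq:Jmean}
\EE_\eta J=\sum_{j,k}\frac{\pi_{\theta,k}}{\pi_{0,j}}\,\EE_\eta[\phi_j\mid X_0=k]\int\kappa_jf_k=\sum_j\int\kappa_jf_j+O(M_1\eps H).
\end{equation}
By the Cauchy--Schwarz inequality, $|\int\kappa_j(f_j-f'_j)|\lesssim\eps H$. For large $M_2$ it follows that $\EE_\eta J-\EE_0J\ge H^2/2$. Reject if the average of the translates of $J$ exceeds $\EE_0J+H^2/4$. By \eqref{eq:bern}, both errors are at most $Ce^{-cnH^2}\le Ce^{-cM_2^2N}$.

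\emph{Conclusion.} Let $T_n$ be the maximum of all these tests. Choose first $M_0$ and then $M_2$ large. Then $\EE_0T_n\to0$, and $\EE_\eta(1-T_n)\le e^{-(C_1+3)N}$ on $\mathcal S_n\setminus\bigcup_\sigma G_n^\sigma$ for a suitable $M$. Let $\mathcal E_n$ be the event on which the evidence bound holds. By Fubini's theorem,
\[
\EE_0\Bigl[1_{\mathcal E_n}(1-T_n)\,\Pi\Bigl(\bigl(\textstyle\bigcup_\sigma G^\sigma_n\bigr)^c\Bigm|Y^n\Bigr)\Bigr]\le3e^{-3N}.
\]
Markov's inequality finishes the proof. \qed

\subsection{Proof of Lemma \ref{lem:stab}}

Let $D_a$ be the diagonal matrix with entries $\int_af_k$, so that $\sum_aD_a=I$. Let $B^{(r)}$ be the matrix whose $k$th row is the law of the cells of $Y_1,\dots,Y_r$ given $X_0=k$. Then
\begin{equation}\label{eq:rec}
B^{(r+1)}(a,\cdot)=QD_aB^{(r)} .
\end{equation}
At the true parameter the matrices $D_a$ separate the states, so they generate the algebra of all diagonal matrices.

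\emph{Proof of (i).} Work at the true parameter. The left kernels of the $B^{(r)}$ decrease with $r$, so they equal a fixed space $\mathcal V$ for large $r$. By \eqref{eq:rec}, $\mathcal VQD_a\subset\mathcal V$. Summing over $a$ gives $\mathcal VQ\subset\mathcal V$, and hence $\mathcal VQ=\mathcal V$ because $Q$ is invertible. So $\mathcal V$ is invariant under all diagonal matrices, and it is therefore spanned by coordinate vectors. No row of $B^{(r)}$ vanishes, so $\mathcal V=\{0\}$. Thus $B^{(r)}$ has rank $K$, and the columns of a right inverse are the functions $\phi_j$.

We enlarge $r$ so that the same rank property holds for the time-reversed chain. Index a block by the times $-r,\dots,r+1$. Let $A$ be the matrix whose $k$th row gives the joint probabilities of $X_0=k$ and the cells at negative times, and let $B=B^{(r+1)}$. The slice of $P_{\vartheta,\nu}$ with cell $a$ at time $0$ is $A^\top D_aB$. At the true parameter both $A$ and $B$ have rank $K$.

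\emph{Proof of (ii).} Denote derivatives at the true parameter by dots, and suppose that
\[
\dot A^\top D_aB+A^\top\dot D_aB+A^\top D_a\dot B=0\qquad\text{for all }a.
\]
Multiplying by a left inverse of $A^\top$ gives $LD_aB+\dot D_aB+D_a\dot B=0$ for some matrix $L$. Summing over $a$ gives $\dot B=-LB$, and hence $\dot D_a=D_aL-LD_a$. The right side has zero diagonal, so $\dot D_a=0$. Then $L$ commutes with every $D_a$ and is diagonal. The rows of $\dot B$ sum to zero, so $L=0$ and $\dot B=0$. Marginalising, $\dot B^{(r)}=0$. Summing \eqref{eq:rec} over $a$ now gives $\dot QB^{(r)}=0$, so $\dot Q=0$. Finally, the $r$ cells after the first have law $\nu B^{(r)}$, so $\dot\nu=0$.

\emph{Proof of (iii).} Suppose that $P_{\vartheta,\nu}=P_{\vartheta_0,\pi_0}$. Summing over $a$ shows that $A^\top B=A_0^\top B_0$, which has rank $K$. So $B=LB_0$ and $A^\top L=A_0^\top$ for an invertible $L$, and then $D_aL=LD_{0,a}$ for all $a$. Hence $L_{jk}\ne0$ forces the $j$th emission vector of $\vartheta$ to equal the $k$th of $\vartheta_0$. The latter are distinct, so every row of $L$ has exactly one nonzero entry. This entry is $1$, because the rows of $B$ and $B_0$ sum to one. Thus $L$ is a permutation matrix.

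After relabelling we have $D_a=D_{0,a}$ and $B=B_0$, and as above $Q=Q_0$ and $\nu=\pi_0$. So the left side of (iii) vanishes only at the relabellings of $(\vartheta_0,\pi_0)$. Near these points (iii) follows from (ii), and away from them it follows from compactness. \qed

\section{Proofs of the LAN Expansion and the Information Theorem}\label{sec:pfinfo}

In this section all quantities are evaluated at $\eta_0$, and we omit the index $0$ on scores and expectations.

\subsection{Proof of Lemma \ref{lem:lan}}

By Lemma~\ref{lem:local}, $\|\dot U_m[\gamma]\|_{L^2}\lesssim m\rho^m\|\gamma\|_\T$, and so $\|\dot\ell_m[\gamma]\|_{L^2}\lesssim m\|\gamma\|_\T$. The conditional expectation of $\dot\ell_n[\gamma']$ given a block of $m$ observations is the score $\dot\ell_m[\gamma']$ of that block. By \eqref{eq:score},
\[
\EE\,\dot\ell_n[\gamma]\dot\ell_n[\gamma']=\sum_{m\le n}(n-m+1)\,\EE\,\dot U_m[\gamma]\,\dot\ell_m[\gamma'].
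\]
So the limit exists, is bounded, and equals
\begin{equation}\label{eq:Isum}
\II(\gamma,\gamma')=\sum_{m\ge1}\EE\,\dot U_m[\gamma]\,\dot\ell_m[\gamma'].
\end{equation}

Let $\gamma$ be bounded, and put $s_t=\sum_{m\ge1}\dot U_m[\gamma](Y_{t-m+1},\dots,Y_t)$. The $m$th partial sum is the conditional score of $Y_t$ given the preceding $m-1$ observations, and the series converges uniformly. So $(s_t)$ is a bounded, stationary and ergodic martingale difference sequence. Moreover $|\dot\ell_n[\gamma]-\sum_{t\le n}s_t|\lesssim1$. The martingale central limit theorem gives the normal limit.

Along the path, Lemma~\ref{lem:local} bounds the third derivative of $\ell_n$ by $Cn$. The second derivative at zero, divided by $n$, converges to the limit of its mean, by the ergodic theorem applied to each term of \eqref{eq:sum}. By the information identity this limit is $-\II(\gamma,\gamma)$. Taylor's formula gives the expansion. \qed

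\subsection{Proof of Theorem \ref{thm:info}}

Suppose that $u\cdot\omega=0$ almost surely for some $u\in\RR^K$. Then
\[
0=\EE[(u\cdot\omega)\phi_j]=\EE[u_{X_0}\phi_j]=\pi_{0,j}u_j\qquad\text{for every }j.
\]
So $\EE\,\omega\omega^\top$ is positive definite. Since $\omega$ is a probability vector, $\MM(z)$ is invertible and smooth.

\subsubsection{Proof of (i)}

The score $\dot\ell_m[\gamma']$ is the conditional expectation of the score of the complete data. The latter is $\sum_{i\le m}g'_{X_i}(Y_i)$ plus a function of the states that is linear in $b'$ and bounded by $Cm|b'|$. In \eqref{eq:Isum}, this second part produces the term $\KK_0\gamma\cdot b'$. Given $X_i$, the observation $Y_i$ is independent of all the others. So the first part produces
\[
\sum_k\int g'_k(y)f_{0,k}(y)\ \pi_{0,k}\sum_{m\ge1}\sum_{i\le m}\EE\bigl[\dot U_m[\gamma](Y_1,\dots,Y_{i-1},y,Y_{i+1},\dots,Y_m)\bigm|X_i=k\bigr]\,dy .
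\]
In \eqref{eq:Udot} we separate the term that contains $g(y)$:
\[
\dot U_m[\gamma]=\nabla_{z_i}U_m\cdot g(y)+\Bigl(\nabla_\theta U_m\cdot b+\sum_{i'\ne i}\nabla_{z_{i'}}U_m\cdot g(Y_{i'})\Bigr).
\]
The bracket depends on $y$ only through $z_i=w_0(y)$. Regard it as a function of a free variable $z_i=z$. Let $(\KK\gamma)_k(z)$ be $\pi_{0,k}$ times the sum over $m$ and $i$ of its conditional expectations given $X_i=k$. By Lemma~\ref{lem:local}, the derivatives of order $l$ of this function are bounded by $C_l\sum_mm^2\rho^m\|\gamma\|_\T$, as required.

For the remaining term, shift the $i$th site to time $0$. The double sum then runs over all intervals that contain $0$. By \eqref{eq:sum}, the sum of $\nabla_{z_0}U$ over those intervals that lie in $[-L,L]$ is the gradient in $z_0$ of the log-likelihood of the block $[-L,L]$. At $z_0=z$, this gradient has entries
\[
\frac{\omega^L_le^{z_l}}{\sum_j\omega_j^Le^{z_j}},\qquad\text{where }\omega_l^L=\PP\bigl(X_0=l\mid Y_t,\ 0<|t|\le L\bigr).
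\]
For any function $F$ of these observations, $\pi_{0,k}\,\EE[F\mid X_0=k]=\EE[\omega^L_kF]$. As $L\to\infty$ we have $\omega^L\to\omega$ almost surely. So the coefficient of $g_l(y)$ is $\MM_{kl}(w_0(y))$.

\subsubsection{Proof of (ii)}

\emph{Injectivity.} Suppose that $\II(\gamma,\gamma)=0$. Let $J$ be a bounded function of $m$ consecutive observations, and let $S_n$ be the sum of its translates in $Y^n$. Then $\operatorname{Var}S_n=O(n)$ by geometric mixing, and
\[
\operatorname{Cov}(S_n,\dot\ell_n[\gamma])=(n-m+1)\,\EE\,J\dot\ell_m[\gamma].
\]
Since $\operatorname{Var}\dot\ell_n[\gamma]=o(n)$, the Cauchy--Schwarz inequality gives $\EE\,J\dot\ell_m[\gamma]=0$. In other words, $\EE_\eta J$ has derivative zero in the direction $\gamma$.

Take for $J$ the indicators of blocks of cells. By Lemma~\ref{lem:stab}(ii), $\vartheta$ has derivative zero, and in particular $b=0$. Next take $J=\kappa(Y_0)\phi_j$ with $\kappa$ bounded. By the first equality in \eqref{eq:Jmean}, the derivative of its mean is $\pi_{0,j}\int\kappa g_jf_{0,j}$. Hence $g=0$.

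\emph{Fredholm decomposition.} By (i), $\II$ is the sum of the form
\[
b\cdot b'+\int(f_0g')^\top\,\EE\Bigl[\frac{\omega\omega^\top}{\omega\cdot f_0}\Bigr](f_0g)\,dy ,
\]
in which $f_0g$ is the coordinatewise product, and a remainder. The displayed form is coercive, because $\EE\,\omega\omega^\top$ is positive definite and $f_0$ is bounded above and below. The remainder consists of a finite-rank part and the map $\gamma\mapsto(\KK\gamma)\circ w_0$. This map is compact by the Arzel\`a--Ascoli theorem, since $w_0$ has bounded range. By the Fredholm alternative, the injective information operator is an isomorphism.

\subsubsection{Proof of (iii)}

The solution exists by (ii). Take $b'=0$ and let $g'$ range over all centred functions. By (i), the function $\MM(w_0)g+(\KK\gamma)(w_0)-\psi$ is almost everywhere equal to a constant vector $u$. So \eqref{eq:lfd} holds with $\Gamma=\MM^{-1}(u-\KK\gamma)$. \qed

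\section{Auxiliary Results and their Proofs}\label{sec:aux}

For $z_1,\dots,z_m\in\RR^K$, let $\ell_m(\theta;z_1,\dots,z_m)$ be the log-likelihood of $m$ observations with $\log f(y_i)$ replaced by $z_i$, and let $\ell_0=0$. Define
\[
\lambda_m(z_1,\dots,z_m)=\ell_m(z_1,\dots,z_m)-\ell_{m-1}(z_1,\dots,z_{m-1}),\qquad U_m=\lambda_m(z_1,\dots,z_m)-\lambda_{m-1}(z_2,\dots,z_m),
\]
with $\lambda_0=0$. Telescoping twice gives
\begin{equation}\label{eq:sum}
\ell_n(\theta;z_1,\dots,z_n)=\sum_{m=1}^n\sum_{t=0}^{n-m}U_m(\theta;z_{t+1},\dots,z_{t+m}).
\end{equation}
The next lemma expresses the forgetting property of the filter. Its proof by complex extension is in the spirit of \cite{HM}.

\begin{lemma}\label{lem:local}
There are a closed ball around $\theta_0$ in $\Theta$ and a number $\rho<1$ with the following property. For $\theta$ in the ball, all real $z_i$ and all $l\ge1$, the derivatives of $U_m$ of order $l$, in directions of maximum norm at most one, are bounded by $C_l\rho^m$.
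\end{lemma}

\begin{proof}
For $u\in\CC^K$ put $\osc u=\max_{j,k}|u_j-u_k|$ and $a_j(u)=e^{u_j}/\sum_ie^{u_i}$. Let $q=\min_{j,k}Q_{0,jk}$. For small $\kappa>\delta>0$, consider complex $\theta$ with $|\theta-\theta_0|<\delta$ and the convex set $\mathcal D=\{u:\osc\Im u<\kappa\}$. On $\mathcal D$ we have $a_j(u)=a_j(\Re u)(1+O(\kappa))$. So the map
\[
T_k(u)=\log\sum_ja_j(u)Q_{\theta,jk}
\]
is holomorphic and bounded there, with imaginary part $O(\kappa)$.

Its Jacobian has entries $P_{kj}-a_j(u)$, where $P_{kj}=a_jQ_{jk}/\sum_ia_iQ_{ik}$. The term $a_j(u)$ does not depend on $k$, so it does not affect oscillations. For real $u$ and $\theta=\theta_0$, the matrix $P$ is stochastic with $P_{kj}\ge qa_j$. It therefore contracts $\osc$ by the factor $1-q$. In the complex case the rows of $P$ still sum to one, and they differ from the real ones by $O(\kappa)$. For small $\kappa$ we thus obtain a $\rho<1$ with
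\[
\osc\bigl(T(u)-T(u')\bigr)\le\rho\,\osc(u-u'),\qquad u,u'\in\mathcal D .
\]
Comparing $T(u)$ with the real vector obtained from $\Re u$ and $\theta_0$ gives $\osc\Im T(u)\le\rho\osc\Im u+C\delta$.

Now let $|\Im z_{t,k}|<\delta$ for all $t$ and $k$. The logarithms of the predictive probabilities satisfy $x_1=\log\pi_\theta$ and $x_{t+1}=T(x_t+z_t)$. If $\delta$ is small relative to $\kappa$, induction shows that $\osc\Im x_t\le\kappa/2$ and $x_t+z_t\in\mathcal D$ for all $t$. We have $\lambda_m=L(x_m,z_m)$, where $L(x,z)=\log\sum_ka_k(x)e^{z_k}$. The gradient of $L$ in $x$ is $a(x+z)-a(x)$, which is bounded and sums to zero. So $L$ is Lipschitz in $x$ with respect to $\osc$.

For $m\ge2$ we have $U_m=L(x_m,z_m)-L(x'_m,z_m)$, where $x'$ follows the same recursion but starts from $\log\pi_\theta$ at time $2$. Hence $|U_m|\lesssim\osc(x_m-x'_m)\lesssim\rho^m$ on the complex domain. For $m=1$, the difference $U_1-\max_k\Re z_{1,k}$ is bounded. Cauchy's estimates on polydiscs of radius a fixed fraction of $\delta$ give the result.
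\end{proof}

For $\eta$ with $\theta$ in this ball and $\gamma=(b,g)$, let $\bar g=(\int g_kf_k)_k$ and
\begin{equation}\label{eq:Udot}
\dot U^\eta_m[\gamma](y_1,\dots,y_m)=\nabla_\theta U_m\cdot b+\sum_{i\le m}\nabla_{z_i}U_m\cdot\bigl(g(y_i)-\bar g\bigr).
\end{equation}
The gradients are evaluated at $(\theta;\log f(y_1),\dots,\log f(y_m))$. By \eqref{eq:sum} and Lemma~\ref{lem:local},
\begin{gather}
\dot\ell_n^\eta[\gamma]=\sum_{m=1}^n\sum_{t=0}^{n-m}\dot U_m^\eta[\gamma](Y_{t+1},\dots,Y_{t+m}),\label{eq:score}\\
|\dot U_m^\eta[\gamma]|\lesssim\rho^m\bigl(|b|+\|g\|_\infty\bigr).\label{eq:Ubound}
\end{gather}
Moreover $\EE_\eta\dot U_m^\eta[\gamma]=0$, because by stationarity $\dot U^\eta_m[\gamma]$ is a signed sum of scores of blocks.

\begin{lemma}\label{lem:conc}
Let $\theta$ lie in the ball of Lemma~\ref{lem:local}, and let $f$ be arbitrary. Let $J$ be a function of $m\le n$ consecutive observations with $|J|\le B$ and $\EE_\eta J^2\le v$. Let $S$ be the sum of the translates of $J-\EE_\eta J$ in $Y^n$. Then
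\[
\EE_\eta e^{\lambda S}\le C\exp(C\lambda^2nmv)\qquad\text{for }|\lambda|\le c/(mB),
\]
where $c$ and $C$ depend only on the ball. In particular, for fixed $m$,
\begin{equation}\label{eq:bern}
\PP_\eta(|S|>nx)\le C\exp\bigl(-cn\min(x^2/v,\,x/B)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $J$ is centred. Split $S$ into $m$ sums, each over at most $2n/m$ adjacent disjoint blocks. Consider one of them, with terms $J_i$. Let $X^{(i)}$ be the last state of the $i$th block, and let $X^{(0)}$ be the state just before the first block.

The entries of $Q$ are bounded below, so $\EE[J_i^2\mid X^{(i-1)}]\lesssim v$. The function $\varphi(k)=\EE[J_i\mid X^{(i-1)}=k]$ has mean zero under $\pi_\theta$. By Doeblin's condition, $u=\sum_{l\ge0}Q^{ml}\varphi$ converges, and $|u|\lesssim B\wedge\sqrt v$. The variables $J_i+u(X^{(i)})-u(X^{(i-1)})$ are martingale differences. They are bounded by $CB$, and their conditional variances are at most $Cv$. Their sum differs from $\sum_iJ_i$ by $O(B)$. Hence
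\[
\EE e^{t\sum_iJ_i}\le C\exp(Ct^2vn/m)\qquad\text{for }|t|\le c/B .
\]
H\"older's inequality over the $m$ sums, with $t=m\lambda$, proves the first bound. Chernoff's bound gives the second.
\end{proof}

The last lemma is a standard consequence of Stein's method; see \cite{NP} for the technique.

\begin{lemma}\label{lem:stein}
Let $V$ be positive definite, and let $\mu$ be a law on $\RR^D$ with a finite mean. Suppose that
\[
\Bigl|\int\bigl(V\nabla\varphi(x)-x\varphi(x)\bigr)\,\mu(dx)\Bigr|\le\delta\|\varphi\|_\infty
\]
for all bounded $\varphi\in C^1$ with bounded gradient. Then $\|\mu-\mathrm N(0,V)\|_{\mathrm{TV}}\le C_V\delta$.
\end{lemma}

\begin{proof}
After a linear change of variables we may assume that $V=I$. Let $\kappa\in C_c^\infty$ with $|\kappa|\le1$, and let $\bar\kappa$ be its standard normal mean. With $(P_t)$ the Ornstein--Uhlenbeck semigroup, the function $u=\int_0^\infty(P_t\kappa-\bar\kappa)\,dt$ solves $\Delta u-x\cdot\nabla u=\bar\kappa-\kappa$. Its second derivatives are bounded, and Mehler's formula gives
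\[
|\partial_iu|\le\int_0^\infty\frac{e^{-t}}{\sqrt{1-e^{-2t}}}\,dt=\frac\pi2 .
\]
Apply the $i$th coordinate of the hypothesis to $\varphi=\partial_iu$ and sum over $i$. This gives $|\int\kappa\,d\mu-\bar\kappa|\lesssim\delta$. Taking the supremum over $\kappa$ proves the lemma.
\end{proof}

\end{document}
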